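\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{{\sf e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cM}{{\cal M}}
\newcommand{\pf}{\noindent{\bf Proof\,:} }
\newcommand{\epf}{{\hfill$\Box$}\bigskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Radiation Reaction for Arbitrary Charge\\[1ex]
and an Attracting Center Manifold}\\[3ex]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent A rigid charge distribution interacts with a scalar wave field and is driven by a potential $V(\eps q)$. For small charge, Kunze and Spohn compared its trajectory with a dissipative effective dynamics. Their error is of order $\eps$, the size of the radiation reaction itself. We remove the restriction on the charge and reduce the error to order $\eps^2$. Away from the initial time we justify the effective dynamics to every order in $\eps$. Under an explicit nonresonance condition, which is generic and cannot be dropped, the exact equation of motion has an attracting center manifold. The true trajectory then follows a single solution of a second order ordinary differential equation for all $t\ge0$, with error at most $C\eps^2e^{-\kappa t/\eps}$.
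\end{abstract}

\section{Introduction}

An accelerated charge radiates, and the recoil is customarily described by adding a small friction term to Newton's equation. A derivation of this term from a field theory should locate the particle with an error smaller than the displacement which the term produces. Our purpose is to give such a derivation for the scalar field model of Kunze and Spohn \cite{KS}.

The particle has position $Q\in\R^3$, velocity $v$, and momentum $p(v)=\gamma v$, where $\gamma=(1-v^2)^{-1/2}$. Its real charge distribution satisfies
\[ \rho\in C_0^\infty(\R^3)\ \mbox{is radial},\quad \rho(x)=0\ \mbox{for}\ |x|\ge R_\rho,\quad \e=\int d^3x\,\rho(x)\ne0. \tag{$C$} \]
We write $s$ for the microscopic time and a prime for $d/ds$. Particle and field evolve according to
\begin{equation}\label{system}
\begin{gathered}
\phi''=\Delta\phi-\rho(x-Q),\qquad Q'=v,\\
p(v)'=-\eps\nabla V(\eps Q)+\int d^3x\,\phi(x,s)\nabla\rho(x-Q).
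\end{gathered}
\end{equation}
A charge in uniform motion carries the field $\phi_v$ with Fourier transform $\hat\phi_v(k)=-\hat\rho(k)/[k^2-(v\cdot k)^2]$. As in \cite{KS}, the system starts from such a soliton,
\begin{equation}\label{data}
\begin{gathered}
Q(0)=q^0/\eps,\qquad v(0)=v^0,\\
(\phi,\phi')(x,0)=(\phi_{v^0},-v^0\cdot\nabla\phi_{v^0})(x-Q(0)).
\end{gathered}
\end{equation}
The macroscopic time is $t=\eps s$, and a dot stands for $d/dt$. We are interested in $q^\eps(t)=\eps Q(t/\eps)$ and $v^\eps=\dot q^\eps$ for small $\eps$.

For small $|\rho|_{L^2}$, Komech, Kunze, and Spohn \cite{KKS} showed that $q^\eps$ converges to a solution of
\begin{equation}\label{ham}
\dot r=u,\qquad m(u)\dot u=-\nabla V(r).
\end{equation}
The mass matrix $m=m_0+m_f$ consists of $m_0(u)=\nabla_u p(u)$ and
\[ m_f(u)=\frac{3m_e}{4}\nabla_u^2\Big(\frac1{|u|}\log\frac{1+|u|}{1-|u|}\Big),\qquad m_e=\frac13\int d^3k\,\frac{|\hat\rho(k)|^2}{k^2}, \]
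where $\nabla^2$ denotes the Hessian. Equation (\ref{ham}) conserves $H(r,u)={\cal E}_s(u)+V(r)$, with $\nabla{\cal E}_s(u)=m(u)u$. Kunze and Spohn \cite{KS} computed the next order,
\begin{equation}\label{LD}
m(u)\dot u=-\nabla V(r)+\eps a(u)\ddot u+\eps b(u,\dot u),
\end{equation}
\[ a(u)=\frac{\e^2}{24\pi}\nabla_u^2\gamma^2,\qquad b(u,w)=\frac{\e^2}{32\pi}(w\cdot\nabla_u)^2\nabla_u\gamma^2. \]
This is the scalar analogue of the Lorentz--Dirac equation. They identified its physical solutions with a repulsive center manifold. Their main result, \cite[Thm.~2.2]{KS}, compares $q^\eps$ with such a solution $r$ and gives $|q^\eps-r|=\cO(\eps)$ on bounded time intervals, again for small $|\rho|_{L^2}$. The Maxwell field is treated in the same way in \cite{KS2,S}.

Two questions are left open in \cite{KS}. One is whether the error can be lowered to $\cO(\eps^2)$; without this, the estimate on the position does not distinguish (\ref{LD}) from (\ref{ham}). The other is whether $\rho$ has to be small. We know of no later answer to either. The results available for large $\rho$, such as \cite{KSK,KoS,IKV}, concern the limit $t\to\infty$ in a fixed or vanishing potential and assume the Wiener condition that $\hat\rho$ has no zeros.

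We answer both questions, for every $\rho$ satisfying $(C)$, and continue the expansion to all orders. We also show that the reduction to a second order equation is exact. Unless $\rho$ is resonant, in a sense defined below, the equation of motion of the particle has a center manifold of its own. This manifold attracts, and it governs the motion for all times, including the times $t\sim\eps^{-1}$ on which friction changes the orbit appreciably.

One new effect has to be taken into account. At $t=0$ the particle responds to the force with its bare mass, and the field contributes its share of the inertia only later. This initial layer is discussed in \cite{KKS,S} under the name of initial slip. It leaves behind a velocity shift of order $\eps$, which we compute and include in the comparison data.

The proofs use several known ideas. The variables $s-n\cdot Q(s)$, $|n|=1$, serve in \cite{KSK} to analyse the radiated energy. Our Lyapunov function is modelled on the combination of energy and momentum which yields orbital stability in \cite{BG,KoS}; here it is taken relative to an accelerated, radiating trajectory. Excluding imaginary eigenvalues through the sign of an imaginary part follows \cite{IKV}. That the Wiener condition can be avoided at nonzero velocity was observed for a two-dimensional Maxwell--Lorentz system, see \cite{Kop}. Chicone et al.~\cite{CKMR} proposed to describe radiation damping by an attracting manifold of a delay equation. Such manifolds are constructed in \cite{Ch}, after earlier work of Ryabov and Driver, when the product of delay and Lipschitz constant is small. For (\ref{system}) this product does not tend to zero with $\eps$, and we use positivity of the memory kernel in place of smallness.

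\section{Main results}

For the potential we require that
\[ V\in C^3(\R^3)\ \mbox{is bounded, with bounded derivatives up to order three}. \tag{$U$} \]
If $V$ is smooth and this holds for all orders, we refer to $(U_\infty)$.

We fix a bound, less than one, for $|v^0|$. The problem (\ref{system}), (\ref{data}) has a unique global solution of finite energy, and the energy
\[ \gamma(v)+V(\eps Q)+\frac12\int d^3x\,(|\phi'|^2+|\nabla\phi|^2)+\int d^3x\,\phi(x)\rho(x-Q) \]
is conserved; see \cite[Lemma 2.2]{KKS}. No smallness is needed for this. The last two terms add up to at least $-3m_e/2$. Hence $|v^\eps(t)|\le\bar v<1$ uniformly in $\eps$, $t$, and the data. By conservation of $H$ we may assume that $\bar v$ also bounds the velocity in (\ref{ham}). We choose $\bar v<v_1<v_2<1$ and set
\[ {\cal K}=\R^3\times\{|u|\le v_1\},\qquad T=2R_\rho/(1-v_2). \]
Constants $C$ never depend on $\eps$ or on the time variable.

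In Section \ref{self} we define functions $h_j(r,u)$ by an explicit recursion. The first two are
\begin{equation}\label{h01}
h_0=-m^{-1}\nabla V,\qquad h_1=m^{-1}\big[a\,(u\cdot\nabla_r+h_0\cdot\nabla_u)h_0+b(u,h_0)\big].
\end{equation}
The effective equation of order $N$ is
\begin{equation}\label{effN}
\dot r=u,\qquad \dot u=h^N_\eps(r,u):=\sum_{j=0}^N\eps^jh_j(r,u).
\end{equation}
For $N=1$ it results from (\ref{LD}) by the Landau--Lifshitz reduction of order.

\begin{theorem}\label{thm1}
Assume $(C)$ and $(U)$. Let $(r,u)$ solve (\ref{effN}) with $N=1$ and
\begin{equation}\label{slip}
r(0)=q^0,\quad u(0)=v^0+\eps w^0,\quad w^0=m(v^0)^{-1}a(v^0)h_0(q^0,v^0).
\end{equation}
For every $\tau>0$ there is $C$ such that, for small $\eps$ and $0\le t\le\tau$,
\[ |q^\eps(t)-r(t)|\le C\eps^2,\qquad |v^\eps(t)-u(t)|\le C\eps,\qquad |\dot v^\eps(t)|\le C. \]
\end{theorem}

After the initial layer, any power of $\eps$ can be reached.

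\begin{theorem}\label{thm2}
Assume $(C)$ and $(U_\infty)$. Fix the data $q^0,v^0$, times $0<t_0<\tau$, and $N\ge1$. Let $(r,u)$ solve (\ref{effN}) with $(r,u)(t_0)=(q^\eps,v^\eps)(t_0)$. Then, for small $\eps$ and $t_0\le t\le\tau$,
\[ |q^\eps(t)-r(t)|+|v^\eps(t)-u(t)|+|\dot v^\eps(t)-\dot u(t)|\le C\eps^{N+1}. \]
\end{theorem}

A charge at rest may be able to oscillate without radiating, as noted by Bohm and Weinstein \cite{BW}. For the result which is uniform in time we exclude such linear modes by the nonresonance condition
\[ \begin{gathered}\mbox{there is no $\omega>0$ such that}\\ \hat\rho(k)=0\ \mbox{for}\ |k|=\omega\quad\mbox{and}\quad \frac13\int d^3k\,\frac{|\hat\rho(k)|^2}{\omega^2-k^2}=1.\end{gathered} \tag{$NR$} \]

\begin{theorem}\label{thm3}
Assume $(C)$, $(U)$, and $(NR)$. There are $\kappa>0$ and, for small $\eps$, functions $h_\eps:{\cal K}\to\R^3$, bounded and Lipschitz uniformly in $\eps$, such that the equation
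\begin{equation}\label{exact}
\dot r=u,\qquad\dot u=h_\eps(r,u)
\end{equation}
has the following properties.

\noindent (a) Invariance. A solution of (\ref{exact}) on $[t-\eps T,t]$ satisfies, at time $t$, the exact equation of motion (\ref{eom}) of the particle in its retarded field.

\noindent (b) Attraction. For all data (\ref{data}) there is exactly one solution $(r_*,u_*)$ of (\ref{exact}) on $[0,\infty[$ such that, for all $t\ge0$,
\begin{equation}\label{shadow}
|q^\eps(t)-r_*(t)|+\eps|v^\eps(t)-u_*(t)|+\eps^2|\dot v^\eps(t)-\dot u_*(t)|\le C\eps^2e^{-\kappa t/\eps}.
\end{equation}

\noindent (c) Expansion. We have $|h_\eps-h_0-\eps h_1|\le C\eps^2$ on ${\cal K}$. Under $(U_\infty)$, for all $k,N$ and $\eps\le\eps(k,N)$, the function $h_\eps$ is of class $C^k$ and
\[ \|h_\eps-h^N_\eps\|_{C^k({\cal K})}\le C_{k,N}\,\eps^{N+1}. \]
\end{theorem}

\begin{cor}\label{cor}
If $(NR)$ holds in Theorem \ref{thm1}, then for $0\le t\le\tau$
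\begin{gather*}
|v^\eps-u|+|H(q^\eps,v^\eps)-H(r,u)|\le C(\eps^2+\eps e^{-\kappa t/\eps}),\\
|\dot v^\eps-\dot u|\le C(\eps^2+e^{-\kappa t/\eps}).
\end{gather*}
\end{cor}

\begin{remarks}\label{rem}{\rm
(i) Condition $(NR)$ follows from the Wiener condition, and also from $R_\rho^2|\rho|^2_{L^2}<3/2$. For any $\rho$, it holds for the multiples $\alpha\rho$ with the exception of a set of $\alpha$ without finite accumulation point. Resonant distributions do exist. These facts are verified in the appendix. If $(NR)$ fails, then so does the conclusion of Theorem \ref{thm3}; see Section \ref{layer}.
\medskip

\noindent (ii) The exponential terms in Corollary \ref{cor} cannot be omitted. In \cite[Thm.~2.2]{KS}, an error $\cO(\eps)$ for the acceleration and $\cO(\eps^2)$ for the energy are stated from a fixed microscopic time onwards. We show in Section \ref{layer} that the initial layer does not end at any such time, so these two bounds need a layer term as well. No estimate from \cite{KS} is used in our proofs.
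\medskip

\noindent (iii) Confining potentials, which are admitted in \cite{KS}, are covered too. Energy conservation keeps $q^\eps$ and the solution of (\ref{ham}) in a fixed ball. A modification of $V$ outside a larger ball produces $(U)$, or $(U_\infty)$ if $V$ is smooth. For small $\eps$ it affects none of the trajectories being compared.}
\end{remarks}

Section \ref{self} contains an exact formula for the self-force and its expansion. In Section \ref{comp} we derive a stability estimate and prove Theorem \ref{thm1}. Section \ref{relax} deals with the decay of the fast modes and with Theorem \ref{thm2}. The center manifold is constructed in Section \ref{center}, and Section \ref{layer} examines the initial layer. A spectral lemma is deferred to the appendix.

\section{Plane wave form of the self-force}\label{self}

In the proofs we use microscopic time and macroscopic position. Thus $q(s)=\eps Q(s)$ and $q'=\eps v$. The true motion is continued to $s<0$ by $v(s)=v^0$. Let
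\[ \mu(\xi)=\int_{\R^2}d^2y\,\rho(\xi,y),\qquad\lambda=\mu*\mu,\qquad\tilde\mu(k)=\int d\xi\,\mu(\xi)e^{-ik\xi}. \]
The function $\lambda$ is smooth, even, and supported in $[-2R_\rho,2R_\rho]$, and $\int\lambda=\e^2$. For $|n|=1$ we have $\tilde\mu(k)=(2\pi)^{3/2}\hat\rho(kn)$, and
\begin{equation}\label{lam}
\lambda(\xi)=\frac1\pi\int_0^\infty dk\,\tilde\mu(k)^2\cos k\xi,\qquad\lambda(0)=6\pi m_e.
\end{equation}
The symbol $\int dn$ denotes the surface integral over $|n|=1$, divided by $8\pi^2$. For a Lipschitz function $u(s)$ with $|u|\le v_2$ put
\[ d_n(u)=\frac1{1-n\cdot u},\qquad\zeta_n^u(s,\sigma)=\int_{s-\sigma}^sd\tilde s\,(1-n\cdot u(\tilde s)), \]
and define
\begin{equation}\label{F1}
F[u](s)=\int dn\,n\int_0^Td\sigma\,\lambda''(\zeta^u_n(s,\sigma)).
\end{equation}
Note that $\zeta_n^u\ge2R_\rho$ for $\sigma\ge T$.

\begin{lemma}\label{force}
The solution of (\ref{system}), (\ref{data}) satisfies
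\begin{equation}\label{eom}
{\cal R}[q,v]:=p(v)'+\eps\nabla V(q)-F[v]=0,\qquad s\ge0.
\end{equation}
Moreover, for every $u$ as above,
\begin{equation}\label{F2}
F[u](s)=\int dn\,n\int_0^Td\sigma\,\lambda'(\zeta_n^u(s,\sigma))\,(d_n(u))'(s-\sigma).
\end{equation}
\end{lemma}
\pf The soliton is the retarded field of the uniform motion, cf.~\cite[Sect.~6]{KS}. Therefore
\[ \phi(\cdot,s)=-\int_0^\infty d\sigma\,|\nabla|^{-1}\sin(\sigma|\nabla|)\,\rho(\cdot-Q(s-\sigma)). \]
By Huygens' principle only a bounded range of $\sigma$ contributes on bounded sets. The self-force is thus $\int_0^\infty d\sigma\,\nabla W(Q(s)-Q(s-\sigma),\sigma)$, where
\[ W(x,\sigma)=\int d^3k\,\frac{|\hat\rho(k)|^2}{|k|}\sin(|k|\sigma-k\cdot x)=-\int dn\,\lambda'(\sigma-n\cdot x) \]
by polar coordinates and (\ref{lam}). This proves (\ref{eom}). For (\ref{F2}) write $\lambda''(\zeta_n^u)=d_n(u(s-\sigma))\,\partial_\sigma\lambda'(\zeta_n^u)$ and integrate by parts, using $\lambda'(0)=0$. \epf

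Formula (\ref{F2}) is linear in the acceleration. It says that $p(u)'-F[u]=L[u]u'$, with
\begin{equation}\label{L}
\begin{split}
(L[u]y)(s)={}&m_0(u(s))y(s)\\
&-\int dn\,n\int_0^Td\sigma\,\lambda'(\zeta^u_n(s,\sigma))\,d_n(u(s-\sigma))^2\,n\cdot y(s-\sigma).
\end{split}
\end{equation}
From this expression we read off
\begin{equation}\label{Llip}
|(L[u_1]y-L[u_2]y)(s)|\le C\sup_{[s-T,s]}|u_1-u_2|\,\sup_{[s-T,s]}|y|.
\end{equation}
For constant $u$ one has $L[u]y=m_0(u)y+K(\cdot,u)*y$, where
\[ K(\sigma,u)=-\int dn\,d_n^2\,\lambda'(\sigma/d_n)\,n\otimes n,\qquad\sigma\ge0,\quad d_n=d_n(u). \]
Differentiating the elementary integrals $\int dn\,d_n=(4\pi|u|)^{-1}\log\frac{1+|u|}{1-|u|}$ and $\int dn\,d_n^2=\gamma^2/2\pi$ with respect to $u$, we find
\begin{equation}\label{moments}
\begin{gathered}
m_f(u)=\lambda(0)\int dn\,d_n^3\,n\otimes n=\int_0^Td\sigma\,K(\sigma,u),\\
a(u)=\frac{\e^2}2\int dn\,d_n^4\,n\otimes n=\int_0^Td\sigma\,\sigma K(\sigma,u),\\
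b(u,w)=\frac{3\e^2}2\int dn\,d_n^5\,(n\cdot w)^2\,n.
\end{gathered}
\end{equation}
In particular $m_f>0$, and $m$ is invertible.

We can now define the $h_j$. Let $c_j=\frac1{j!}\int_0^\infty d\zeta\,(-\zeta)^j\lambda'(\zeta)$, so that $c_0=-\lambda(0)$ and $c_1=\e^2/2$. Set $h=\sum_j\eps^jh_j$ and ${\cal D}_h=u\cdot\nabla_r+h\cdot\nabla_u$. We require, as an identity of formal power series,
\begin{equation}\label{rec}
m_0(u)h+\nabla V(r)=\sum_{j\ge0}\eps^jc_j\int dn\,n\,\big(d_n(u){\cal D}_h\big)^{j+1}d_n(u).
\end{equation}
By (\ref{moments}) the terms $j=0$ and $j=1$ are $-m_fh$ and $\eps[a{\cal D}_hh+b(u,h)]$. Hence the coefficient of $\eps^j$ in (\ref{rec}) expresses $mh_j$ through $h_0,\dots,h_{j-1}$, and the first two steps give (\ref{h01}).

\begin{lemma}\label{resid}
Assume $(U_\infty)$, or $(U)$ and $N=1$. If $r'=\eps u$, $u'=\eps h^N_\eps(r,u)$, and $|u|\le v_2$ on $[s-T,s]$, then $|{\cal R}[r,u](s)|\le C\eps^{N+2}$.
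\end{lemma}
\pf Regard $d_n(u)$ as a function $D_n$ of $\xi=\int^s(1-n\cdot u)$, so that $d/d\xi=d_n(u)\,d/ds$. Then (\ref{F2}) becomes
\[ F[u]=\int dn\,n\int_0^{2R_\rho}d\zeta\,\lambda'(\zeta)\,D_n^{(1)}(\xi-\zeta), \]
and $D_n^{(j)}=\eps^j(d_n{\cal D}_h)^jd_n$ with $h=h^N_\eps$. The oscillation of $D_n^{(N+1)}$ on $[\xi-2R_\rho,\xi]$ is $\cO(\eps^{N+2})$. Under $(U_\infty)$ this follows from the bound on the next derivative. Under $(U)$ and for $N=1$, it follows because $D_n^{(2)}$ equals $\eps^2$ times the Lipschitz function $(d_n{\cal D}_{h_0})^2d_n$ of $(r,u)$, up to $\cO(\eps^3)$. Taylor's formula now gives
\[ F[u]=\sum_{j=0}^Nc_j\int dn\,n\,D_n^{(j+1)}(\xi)+\cO(\eps^{N+2}). \]
By (\ref{rec}) all terms of ${\cal R}[r,u]$ up to order $\eps^{N+1}$ cancel. \epf

\section{Comparison for arbitrary charge}\label{comp}

Let $0\le S\le\tau/\eps$. We compare the true motion with a $C^1$ trajectory $(r,u)$ on $[S-T,\tau/\eps]$ for which
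\begin{equation}\label{approx}
r'=\eps u,\quad|u|\le v_2,\quad|u'|\le C\eps,\quad\mbox{and}\quad|{\cal R}[r,u]|\le\theta\ \mbox{on}\ [S,\tau/\eps].
\end{equation}
Set
\[ \eta=v-u,\qquad\delta_n=d_n(v)-d_n(u)=d_n(v)d_n(u)\,n\cdot\eta,\qquad\xi_n(s)=s-n\cdot Q(s). \]
For $s\ge S$ we introduce
\begin{align*}
\psi_n(s)&=\int_{S-T}^sd\sigma\,\lambda'(\xi_n(s)-\xi_n(\sigma))\,\delta_n(\sigma)\xi_n'(\sigma),\\
E_n(s)&=\frac12\Big\|\int_{S-T}^sd\sigma\,\mu'(\cdot-\xi_n(\sigma))\,\delta_n(\sigma)\xi_n'(\sigma)\Big\|^2_{L^2(\R)}.
\end{align*}
The quantity $E_n$ plays the role of a relative field energy in the direction $n$. Since $\lambda'(0)=0$ and $\langle\mu'(\cdot-\xi),\mu'(\cdot-\tilde\xi)\rangle=-\lambda''(\xi-\tilde\xi)$, we have the exact identities
\begin{equation}\label{key}
\psi_n'=\xi_n'(s)\int_{S-T}^sd\sigma\,\lambda''(\xi_n(s)-\xi_n(\sigma))\,\delta_n(\sigma)\xi_n'(\sigma),\qquad E_n'=-\delta_n\psi_n'.
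\end{equation}

\begin{proposition}\label{stab}
Assume (\ref{approx}) and let
\[ \nu=\sup_{[S-T,S]}|\eta|+|q(S)-r(S)|+\theta/\eps. \]
Then on $[S,\tau/\eps]$
\[ |q-r|+|\eta|+|\eta'|\le C\nu\quad\mbox{and}\quad\int dn\,E_n\le C\nu^2. \]
\end{proposition}
\pf Insert $d_n(v)=d_n(u)+\delta_n$ in formula (\ref{F2}) for $F[v]$, and integrate the term containing $\delta_n'$ by parts. In view of (\ref{key}) and $\xi_n'=1/d_n(v)$, this yields
\begin{equation}\label{dp}
(p(v)-p(u))'=\int dn\,n\,d_n(v)\psi_n'+f,
\end{equation}
where $f=G-\eps(\nabla V(q)-\nabla V(r))-{\cal R}[r,u]$ and
\begin{equation}\label{G}
G(s)=\int dn\,n\int_0^Td\sigma\,\big[\lambda'(\zeta_n^v(s,\sigma))-\lambda'(\zeta_n^u(s,\sigma))\big](d_n(u))'(s-\sigma).
\end{equation}
Consequently
\begin{equation}\label{fbound}
|f(s)|\le C\eps\Big(\sup_{[s-T,s]}|\eta|+|q(s)-r(s)|+\nu\Big).
\end{equation}

Let $E_{\rm kin}=\gamma(v)-\gamma(u)-u\cdot(p(v)-p(u))$. This is the first order Taylor remainder of $p\mapsto\sqrt{1+p^2}$, whose Hessian is uniformly positive on bounded sets. Thus $E_{\rm kin}$ is bounded above and below by positive multiples of $|\eta|^2$. Since $\gamma(v)'=v\cdot p(v)'$ and $m_0$ is symmetric,
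\[ E_{\rm kin}'=\eta\cdot(p(v)-p(u))'-u'\cdot\big[p(v)-p(u)-m_0(u)\eta\big]. \]
Our Lyapunov function is
\[ X=E_{\rm kin}+\int dn\,(1-n\cdot u)E_n+|q-r|^2. \]
Because $d_n(v)\,n\cdot\eta=(1-n\cdot u)\delta_n$, the terms with $\psi_n'$ coming from (\ref{key}) and (\ref{dp}) cancel in $X'$. There remains
\[ X'=\eta\cdot f-u'\cdot\Big[p(v)-p(u)-m_0(u)\eta+\int dn\,nE_n\Big]+2\eps\,\eta\cdot(q-r). \]
The square bracket is bounded by $CX$, as $E_n\ge0$. By (\ref{fbound}) we obtain $X'(s)\le C\eps(\sup_{[S,s]}X+\nu^2)$. Also $X(S)\le C\nu^2$. Gronwall's inequality gives $X\le C\nu^2$ up to time $\tau/\eps$.

Finally, (\ref{F1}) shows that $F$ is bounded and Lipschitz in the supremum norm on $[s-T,s]$. Solving (\ref{eom}) for $v'$, and likewise for $u'$, we obtain $|\eta'|\le C\nu$. \epf

The proposition gives the same order for position and velocity. An additional power of $\eps$ for the position comes from the balance of momentum.
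\medskip

\noindent{\bf Proof of Theorem \ref{thm1}\,:} By continuous dependence on $\eps$, the solution $(r,u)$ exists for $-T\le s\le\tau/\eps$ and stays in ${\cal K}$. It satisfies $|u'|\le C\eps$ and $|u''|\le C\eps^2$. For $0\le\sigma\le T$,
\begin{equation}\label{past}
\eta(-\sigma)=-\eps w^0+\eps\sigma h_0(q^0,v^0)+\cO(\eps^2).
\end{equation}
We apply Proposition \ref{stab} with $S=0$ and, by Lemma \ref{resid}, $\theta=C\eps^3$. Thus
\begin{equation}\label{first}
|\eta|+|\eta'|\le C\eps,\qquad\int dn\,E_n\le C\eps^2.
\end{equation}
This proves the second and third estimates of the theorem. It remains to show that $z=(q-r)/\eps$ is $\cO(\eps)$. We have $z'=\eta$ and $z(0)=0$.

Consider
\[ \Pi=p(v)-p(u)+\int dn\,n\,\big(E_n-d_n(u)\psi_n\big). \]
By (\ref{key}) and (\ref{dp}),
\begin{equation}\label{Pi1}
\Pi'=f-\int dn\,n\,(d_n(u))'\,\psi_n.
\end{equation}
On $[s-T,s]$ both $u$ and $v$ differ from $u(s)$ by $\cO(\eps)$. With $d_n=d_n(u(s))$, both $\zeta_n^u$ and $\zeta^v_n$ therefore equal $\sigma/d_n+\cO(\eps)$. Since $\delta_n\xi_n'=d_n(u)\,n\cdot\eta$, it follows that
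\begin{equation}\label{psi}
\psi_n(s)=d_n\int_0^Td\sigma\,\lambda'(\sigma/d_n)\,n\cdot\eta(s-\sigma)+\cO(\eps^2).
\end{equation}
In (\ref{G}) we have $\zeta_n^v-\zeta^u_n=-n\cdot(z(s)-z(s-\sigma))=\cO(\eps)$. Using also $|u''|\le C\eps^2$, we get
\begin{align*}
G(s)&=-\int dn\,n\,(d_n(u))'(s)\int_0^Td\sigma\,\lambda''(\sigma/d_n)\,n\cdot(z(s)-z(s-\sigma))+\cO(\eps^3)\\
&=\int dn\,n\,(d_n(u))'(s)\,\psi_n(s)+\cO(\eps^3).
\end{align*}
The second line follows by an integration by parts and (\ref{psi}). So $G$ cancels the last term of (\ref{Pi1}) up to $\cO(\eps^3)$, and
\begin{equation}\label{Pi2}
|\Pi'|\le C\eps^2(|z|+\eps).
\end{equation}
On the other hand, (\ref{first}) and (\ref{psi}) imply
\begin{equation}\label{Pi3}
\Pi(s)=m_0(u(s))\eta(s)+\int_0^Td\sigma\,K(\sigma,u(s))\eta(s-\sigma)+\cO(\eps^2).
\end{equation}
At $s=0$ we insert (\ref{past}) and use (\ref{moments}). The choice (\ref{slip}) of $w^0$ gives
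\[ \Pi(0)=\eps\big[-m(v^0)w^0+a(v^0)h_0(q^0,v^0)\big]+\cO(\eps^2)=\cO(\eps^2). \]
Let $Z(s)=\eps+\sup_{[0,s]}|z|$. Then (\ref{Pi2}) yields $|\Pi(s)|\le C\eps Z(s)$ for $s\le\tau/\eps$.

To recover $z$ from $\Pi$, put
\[ \tilde z(s)=z(s)-m(u(s))^{-1}\int_0^Td\sigma\,K(\sigma,u(s))\,(z(s)-z(s-\sigma)). \]
Then $\tilde z=z+\cO(\eps)$. In $\tilde z'$ the terms containing $u'$ are $\cO(\eps^2)$, so that (\ref{moments}) and (\ref{Pi3}) give $\tilde z'=m(u)^{-1}\Pi+\cO(\eps^2)$. Hence $Z(s)\le C\eps+C\eps\int_0^sZ$, and $Z\le C\eps$ on $[0,\tau/\eps]$ by Gronwall's inequality. \epf

\section{Relaxation of the acceleration}\label{relax}

For a constant velocity $u$ the operator $L[u]$ has the symbol
\[ \cM(z,u)=m_0(u)+\int_0^Td\sigma\,K(\sigma,u)e^{-z\sigma},\qquad z\in\mathbb{C}. \]
We call $u$ {\it stable} if $\cM(z,u)$ is invertible whenever ${\rm Re}\,z\ge0$. The following lemma is proved in the appendix.

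\begin{lemma}\label{spec}
Every $u\ne0$ is stable. The velocity $u=0$ is stable if and only if $(NR)$ holds.
\end{lemma}

Let $\cB\subset\{|u|\le v_2\}$ be a closed ball of stable velocities. For functions on $]-\infty,S]$ we use the norms $\|y\|_\beta=\sup_{s\le S}e^{\beta s}|y(s)|$. The constants in the next two lemmas do not depend on $S$.

\begin{lemma}\label{lin}
There are $\kappa,\delta_0>0$ and $C_0\ge1$ with the following property. If $u:\,]-\infty,S]\to\cB$ has Lipschitz constant at most $\delta_0$, then
\begin{equation}\label{apriori}
\|y\|_\beta\le C_0\|L[u]y\|_\beta,\qquad0\le\beta\le\kappa,
\end{equation}
for all bounded, piecewise continuous $y$. Moreover, $L[u]$ is a bijection of the space of bounded continuous functions.
\end{lemma}
\pf Let $w\in\cB$. Since $K(0,w)=0$, two integrations by parts show that $\cM(z,w)-m_0(w)=\cO(|z|^{-2})$ for ${\rm Re}\,z\ge-1$. By stability and compactness there is $\kappa\in\,]0,1/2[$ such that $\cM$ is invertible on $\{{\rm Re}\,z\ge-2\kappa\}\times\cB$, with
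\[ |\cM(z,w)^{-1}-m_0(w)^{-1}|\le C(1+|z|)^{-2}. \]
Laplace inversion along ${\rm Re}\,z=-2\kappa$ shows that this difference is the transform of a kernel $J(\sigma,w)$, $\sigma\ge0$, with $|J|\le Ce^{-2\kappa\sigma}$. Then $m_0(w)^{-1}+J(\cdot,w)\,*$ is the inverse of $L[w]$ on bounded functions.

Fix $s\le S$ and take $w=u(s)$. By (\ref{Llip}),
\[ |(L[w]y-L[u]y)(s-\sigma)|\le C\delta_0(\sigma+T)e^{-\beta(s-\sigma-T)}\|y\|_\beta,\qquad\sigma\ge0. \]
We apply $L[w]^{-1}$ and evaluate at $s$. This gives
\[ e^{\beta s}|y(s)|\le C\|L[u]y\|_\beta+C\delta_0\|y\|_\beta, \]
and (\ref{apriori}) follows if $\delta_0$ is small.

The functions $u_\vartheta=u(S)+\vartheta(u-u(S))$, $0\le\vartheta\le1$, satisfy the same hypotheses as $u$. The operators $L[u_\vartheta]$ depend continuously on $\vartheta$, obey (\ref{apriori}) with $\beta=0$, and are bijective for $\vartheta=0$. By the method of continuity $L[u]$ is bijective. \epf

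Fix a smooth function $\chi:\cB\to[0,1]$ and a number $Y>0$. By a {\it path} on $]-\infty,S]$ we mean a Lipschitz function $x=(r,u)$ together with a piecewise continuous function $y$ such that
\begin{equation}\label{path}
u\in\cB,\qquad|y|\le Y,\qquad r'=\eps u,\qquad u'=\eps\chi(u)y.
\end{equation}
Its {\it defect} is $g=L[u]y+\nabla V(r)$. If $\chi(u)=1$ on $[s-T,s]$, then $\eps g(s)={\cal R}[r,u](s)$. A solution of (\ref{path}) on $[S_0,S]$ can be made a path by setting $y=0$ for $s<S_0$. We call this its free continuation. The resulting defect is bounded by a constant, and on $[S_0+T,S]$ it does not depend on the continuation.

\begin{lemma}\label{two}
For small $\eps$, any two paths with $x_1(S)=x_2(S)$ satisfy
\[ \|y_1-y_2\|_\kappa+\eps^{-1}\|u_1-u_2\|_\kappa+\eps^{-2}\|r_1-r_2\|_\kappa\le C\|g_1-g_2\|_\kappa. \]
\end{lemma}
\pf All norms are finite, since $r_1,r_2$ grow at most linearly. Integration of (\ref{path}) backwards from $S$ gives
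\begin{equation}\label{A}
\|x_1-x_2\|_\kappa\le C\eps\big(\|x_1-x_2\|_\kappa+\|y_1-y_2\|_\kappa\big)
\end{equation}
and $\|r_1-r_2\|_\kappa\le\eps\kappa^{-1}\|u_1-u_2\|_\kappa$. Next,
\[ L[u_1](y_1-y_2)=g_1-g_2-\nabla V(r_1)+\nabla V(r_2)-(L[u_1]-L[u_2])y_2. \]
For $\eps Y\le\delta_0$, Lemma \ref{lin} and (\ref{Llip}) imply
\begin{equation}\label{B}
\|y_1-y_2\|_\kappa\le C\big(\|g_1-g_2\|_\kappa+\|x_1-x_2\|_\kappa\big).
\end{equation}
Combining these inequalities proves the claim. \epf

To prove Theorem \ref{thm2} we let the fast modes decay during an interval on which the particle is moving. Proposition \ref{stab} then prevents them from growing again, even if the velocity passes through zero.
\medskip

\noindent{\bf Proof of Theorem \ref{thm2}\,:} It suffices to prove, for every $N$, that
\begin{equation}\label{goal}
|\dot v^\eps-h^N_\eps(q^\eps,v^\eps)|\le C\eps^N\quad\mbox{on}\ [t_0,\tau].
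\end{equation}
Indeed, (\ref{goal}) for $N+1$ improves the right hand side to $C\eps^{N+1}$, and the theorem follows by Gronwall's inequality.

Let $(r_0,u_0)$ solve (\ref{ham}) with data $(q^0,v^0)$. If $u_0$ vanishes on $[0,t_0]$, then $v^0=0$ and $\nabla V(q^0)=0$. In this case the true solution is stationary, and $h_j(q^0,0)=0$ for all $j$ by induction in (\ref{rec}). So (\ref{goal}) holds.

Otherwise there are $0<t_a<t_b\le t_0$ and a closed ball $\cB\subset\{0<|u|\le v_2\}$ whose interior contains $u_0([t_a,t_b])$. By Lemma \ref{spec} it consists of stable velocities. Put $S_0=t_a/\eps$ and $S=t_b/\eps$. For the rest of this proof let $(r,u)$ be the solution of (\ref{effN}) which agrees with $(q,v)$ at $S$. By Theorem \ref{thm1} and continuous dependence, both trajectories converge to $(r_0,u_0)$ uniformly for $0\le t\le\tau$, and $v'/\eps$ and $u'/\eps$ are bounded.

For small $\eps$ the free continuations of their restrictions to $[S_0,S]$ are therefore paths, with $\chi=1$ and some fixed $Y$. By Lemma \ref{resid},
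\[ \|g_1-g_2\|_\kappa\le C\big(e^{\kappa S_0}+\eps^{N+1}e^{\kappa S}\big)\le C\eps^{N+1}e^{\kappa S}. \]
Lemma \ref{two} gives $|v-u|\le C\eps^{N+2}$ on $[S-T,S]$. Now Proposition \ref{stab}, with $\theta=C\eps^{N+2}$, shows that
\[ |q-r|+|v-u|+|v'-u'|\le C\eps^{N+1}\quad\mbox{on}\ [S,\tau/\eps]. \]
Since $v'=\eps\dot v^\eps$ and $u'=\eps h^N_\eps(r,u)$, we obtain (\ref{goal}). \epf

\section{Construction of the center manifold}\label{center}

We prove Theorem \ref{thm3} by the Lyapunov--Perron method. Under $(NR)$ we may take $\cB=\{|u|\le v_2\}$. Let $\chi$ equal one near $\{|u|\le v_1\}$ and zero near $\partial\cB$. Set $Y=C_0\sup|\nabla V|+1$ and assume $\eps Y\le\delta_0$.

\begin{lemma}\label{fix}
For small $\eps$ and every $x^0\in\R^3\times\cB$ there is a unique path on $]-\infty,0]$ with continuous $y$, zero defect, and $x(0)=x^0$. The function $h_\eps(x^0):=y(0)$ is bounded and Lipschitz uniformly in $\eps$. Under $(U_\infty)$ it is bounded in $C^k({\cal K})$ uniformly in $\eps\le\eps(k)$, for every $k$.
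\end{lemma}
\pf The continuous functions $y$ on $]-\infty,0]$ with $|y|\le Y$ form a complete metric space under $\|\cdot\|_\kappa$. Given $y$, solve the differential equations in (\ref{path}) backwards from $x^0$. The cutoff keeps $u$ in $\cB$. Put
\[ \Gamma y=-L[u]^{-1}\nabla V(r). \]
By Lemma \ref{lin} with $\beta=0$ we have $|\Gamma y|\le Y$. The arguments for (\ref{B}) and (\ref{A}) give
\[ \|\Gamma y_1-\Gamma y_2\|_\kappa\le C\|x_1-x_2\|_\kappa\le C\eps\|y_1-y_2\|_\kappa. \]
Thus $\Gamma$ has a unique fixed point, which is the required path.

For the regularity we estimate finite differences in $x^0$. Fix $k$, with $k=1$ if only $(U)$ is assumed, and let $\beta=\kappa/k$. Given increments $a_1,\dots,a_k\in\R^6$ and $I\subset\{1,\dots,k\}$, let $\Delta_I$ be the product of the difference operators with increments $a_i$, $i\in I$. All points involved are taken in $\R^3\times\cB$. With $A_I=\prod_{i\in I}|a_i|$ and $j=|I|\ge1$, we claim that
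\begin{equation}\label{diff}
\|\Delta_Ix\|_{j\beta}+\|\Delta_Iy\|_{j\beta}\le CA_I.
\end{equation}

We use the discrete Leibniz rule and the following consequence of it and of the mean value theorem. If $\Phi$ has bounded derivatives up to order $j$ on a convex set, then $|\Delta_I\Phi(w)|$ is at most $C|\Delta_Iw|$ plus a sum of products $C\prod_l|\Delta_{I_l}w|$. Here $(I_l)$ runs over the partitions of $I$ into at least two blocks, and the factors may be evaluated at shifted base points. If (\ref{diff}) holds for sets with fewer than $j$ elements, such products of differences of $x$ and $y$ have $\|\cdot\|_{j\beta}$-norm at most $CA_I$.

Apply $\Delta_I$ to the differential equations in (\ref{path}) and integrate. Since $|\Delta_Ix(0)|\le A_I$,
\[ \|\Delta_Ix\|_{j\beta}\le A_I+C\eps\beta^{-1}\big(\|\Delta_Ix\|_{j\beta}+\|\Delta_Iy\|_{j\beta}+A_I\big). \]
Next apply $\Delta_I$ to $L[u]y=-\nabla V(r)$. The coefficients in (\ref{L}) are smooth functions of $u(s)$, $u(s-\sigma)$, and $\int_{s-\sigma}^su$. Hence all terms other than $L[u]\Delta_Iy$ have norm at most $C(\|\Delta_Ix\|_{j\beta}+A_I)$, and Lemma \ref{lin} gives
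\[ \|\Delta_Iy\|_{j\beta}\le C\big(\|\Delta_Ix\|_{j\beta}+A_I\big). \]
All these norms are finite. So (\ref{diff}) follows by induction on $j$, for $\eps\le\eps(k)$.

At $s=0$ we obtain $|\Delta_Ih_\eps|\le CA_I$. For $k=1$ this is the Lipschitz bound. In general it bounds the weak derivatives of $h_\eps$ up to order $k$ in the interior of $\R^3\times\cB$, and hence the norm in $C^{k-1}({\cal K})$. \epf

\noindent{\bf Proof of Theorem \ref{thm3}\,:} (a) The equation
\begin{equation}\label{flow}
x'=\eps\big(u,\chi(u)h_\eps(x)\big)
\end{equation}
defines a global flow on $\R^3\times\cB$ and coincides with (\ref{exact}) on ${\cal K}$. By uniqueness and invariance under time shifts, the paths of Lemma \ref{fix} satisfy $y(s)=h_\eps(x(s))$ for all $s\le0$. They are therefore the backward orbits of (\ref{flow}). Hence every orbit of (\ref{flow}), with $y=h_\eps(x)$, has zero defect at all times. If it lies in ${\cal K}$ during $[s-T,s]$, this means ${\cal R}[r,u](s)=0$.
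\smallskip

(b) For the true motion let $y=v'/\eps$. This function vanishes for $s<0$, is continuous for $s\ge0$, and satisfies
\[ L[v]y=-{\bf 1}_{\{s\ge0\}}\nabla V(q). \]
Since $m_0\ge1$, we have $|y(0)|\le Y-1$. As long as $|y|\le Y$, Lemma \ref{lin} with $\beta=0$ gives $|y|\le Y-1$. By continuity this bound holds for all times. The true motion is thus a path on every $]-\infty,S]$. Its defect $g={\bf 1}_{\{s<0\}}\nabla V(q)$ obeys $\|g\|_\kappa\le\sup|\nabla V|$.

Let $x^S=(r^S,u^S)$ be the orbit of (\ref{flow}) with $x^S(S)=(q,v)(S)$. By Lemma \ref{two}, for $0\le s\le S$,
\[ |y-h_\eps(x^S)|+\eps^{-1}|v-u^S|+\eps^{-2}|q-r^S|\le Ce^{-\kappa s}, \]
with $C$ independent of $S$. In particular $x^S(0)$ converges along some sequence $S\to\infty$. The orbit $(r_*,u_*)$ through the limit point satisfies the same estimate for all $s\ge0$. Since $|u_*|\le\bar v+C\eps\le v_1$, it solves (\ref{exact}), and (\ref{shadow}) follows. Two different solutions of (\ref{exact}) cannot approach each other faster than $e^{-Ct}$. This gives uniqueness once $\kappa/\eps>C$.
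\smallskip

(c) Let $x^0\in{\cal K}$, and take $N=1$ if only $(U)$ is assumed. Solve (\ref{effN}) backwards from $x^0$ for $-c/\eps\le s\le0$. Here $c>0$ is independent of $x^0$ and $\eps$, and so small that $\chi(u)=1$ throughout. With $y=h_\eps^N(x)$, the free continuation of this solution is a path, possibly for a larger constant $Y$. By Lemma \ref{resid} its defect satisfies $\|g\|_\kappa\le C(\eps^{N+1}+e^{-\kappa c/\eps})$. We compare it with the path of Lemma \ref{fix}. At $s=0$, Lemma \ref{two} gives
\[ |h_\eps(x^0)-h^N_\eps(x^0)|\le C\eps^{N+1}. \]
Under $(U_\infty)$ apply the interpolation inequality $\|f\|_{C^k}^2\le C\|f\|_{C^0}\|f\|_{C^{2k}}$ on ${\cal K}$ to $f=h_\eps-h_\eps^{2N+1}$. By Lemma \ref{fix} it yields $\|f\|_{C^k}\le C\eps^{N+1}$. The same bound holds for $h_\eps^{2N+1}-h_\eps^N$, which completes the proof. \epf

\noindent{\bf Proof of Corollary \ref{cor}\,:} Let $w=r_*-r$. Theorem \ref{thm1} and (\ref{shadow}) give $|w|\le C\eps^2$ on $[0,\tau]$. By Theorem \ref{thm3}(c) we then have $|\ddot w|\le C(\eps^2+|\dot w|)$. For $0<l\le\tau$,
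\[ \sup|\dot w|\le2l^{-1}\sup|w|+l\sup|\ddot w|. \]
A small fixed $l$ yields $|\dot w|+|\ddot w|\le C\eps^2$. The claims now follow from (\ref{shadow}) and the Lipschitz continuity of $H$ on ${\cal K}$. \epf

\section{The initial layer}\label{layer}

Here we show that neither the layer terms nor condition $(NR)$ can be removed.

\begin{proposition}\label{sharp}
Assume $(C)$, $(U)$, and $f^0:=-\nabla V(q^0)\ne0$. Then $y_0(s)=\lim_{\eps\to0}\dot v^\eps(\eps s)$ exists locally uniformly in $s\ge0$.

\noindent (i) The function $y_0$ is not constant on any half-line. If $v^0\cdot f^0\ne0$, the same is true of $v^0\cdot y_0$.

\noindent (ii) If $(NR)$ fails and $v^0=0$, then $y_0(s)$ has no limit as $s\to\infty$.
\end{proposition}
\pf Let $y_0$ solve the Volterra equation $L[v^0]y_0=f^0$ for $s\ge0$, with $y_0=0$ for $s<0$. By Theorem \ref{thm1}, $y=v'/\eps$ is uniformly bounded on $[0,1/\eps]$. Hence (\ref{Llip}) gives $L[v^0](y-y_0)=\cO(\eps(1+s))$ there, and convergence follows from Gronwall's inequality. In particular $y_0$ is bounded. Its Laplace transform $\check y_0$ satisfies
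\begin{equation}\label{lap}
\cM(z,v^0)\,z\check y_0(z)=f^0,\qquad{\rm Re}\,z>0.
\end{equation}

(i) Choose orthonormal coordinates with $v^0$ on the first axis. By reflection symmetry $\cM(z,v^0)$ is diagonal. Its entries $\cM_j$ are entire functions of exponential type. Suppose that $f^0_j\ne0$ and that $y_{0,j}$ is constant on a half-line. Then $z\check y_{0,j}(z)$ is entire, so $\cM_j$ has no zeros by (\ref{lap}). By Hadamard's theorem $\cM_j(z)=Ae^{Bz}$. As $z\to+\infty$ it tends to $(m_0)_{jj}>0$, hence it is constant. This contradicts $\cM_j(0)=(m_0+m_f)_{jj}>(m_0)_{jj}$.

(ii) The matrix $\cM(z,0)$ is a multiple of the identity. According to the appendix it vanishes at some $z=i\omega\ne0$. By (\ref{lap}), $\check y_0$ has a pole there. If $y_0$ converged at infinity, then $\alpha\check y_0(\alpha+i\omega)$ would tend to zero as $\alpha\downarrow0$, a contradiction. \epf

Estimate (\ref{shadow}), with $h_\eps$ uniformly bounded and Lipschitz, implies $|y_0(s)-y_0(\tilde s)|\le C(e^{-\kappa s}+e^{-\kappa\tilde s})$. By (ii), condition $(NR)$ is thus necessary for Theorem \ref{thm3}.

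To justify Remark \ref{rem}(ii), consider any comparison solution with $\dot r=u$ and $\dot u=h_0(r,u)+\cO(\eps)$ which is matched to $(q^\eps,v^\eps)$ at $t=\eps s_1$, with $s_1$ fixed. This includes the one in \cite[Thm.~2.2]{KS}. At $t=\eps s$ we have, as $\eps\to0$,
\begin{gather*}
\dot v^\eps-\dot u\to y_0(s)-h_0(q^0,v^0),\\
\eps^{-1}\big[H(q^\eps,v^\eps)-H(r,u)\big]\to m(v^0)v^0\cdot\int_{s_1}^sd\sigma\,\big(y_0(\sigma)-h_0(q^0,v^0)\big).
\end{gather*}
By (i) the first limit is nonzero for some $s>s_1$. Since $m(v^0)v^0$ is a positive multiple of $v^0$, the same holds for the second limit if $v^0\cdot\nabla V(q^0)\ne0$.

\section{Appendix: Proof of Lemma \ref{spec}}

Let $\ell(z)=-\int_0^\infty d\zeta\,\lambda'(\zeta)e^{-z\zeta}$. By the definition of $K$,
\[ \cM(z,u)=m_0(u)+\int dn\,d_n^3\,\ell(d_nz)\,n\otimes n. \]
From (\ref{lam}) we obtain, for ${\rm Re}\,z>0$ and real $\omega$,
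\begin{equation}\label{ell}
\ell(z)=\frac1\pi\int_0^\infty dk\,\frac{k^2\tilde\mu(k)^2}{k^2+z^2},\qquad{\rm Im}\,\ell(i\omega)=-\frac\omega2\,\tilde\mu(\omega)^2.
\end{equation}
Let $c\in\mathbb{C}^3\setminus\{0\}$. If ${\rm Re}\,z>0$, then $z/(k^2+d_n^2z^2)$ has positive real part, because its reciprocal does. Therefore ${\rm Re}\,[z\,\bar c\cdot\cM(z,u)c]>0$, and $\cM(z,u)$ is invertible. The same is true of $\cM(0,u)=m(u)$.

It remains to consider $z=i\omega\ne0$. By (\ref{ell}),
\[ {\rm Im}\,[\bar c\cdot\cM(i\omega,u)c]=-\frac\omega2\int dn\,d_n^4\,|n\cdot c|^2\,\tilde\mu(d_n\omega)^2. \]
The function $\tilde\mu$ is entire and $\tilde\mu(0)=\e\ne0$, so its zeros are isolated. For $u\ne0$ the level sets of $n\mapsto d_n(u)$ have measure zero on the sphere. The integrand is then positive almost everywhere, and $u$ is stable.

For $u=0$ we have the scalar $\cM(z,0)=1+\ell(z)/6\pi$. By (\ref{ell}) it can vanish at $i\omega$ only if $\tilde\mu(\omega)=0$. In that case we may let $z=\alpha+i\omega$, $\alpha\downarrow0$, under the integral in (\ref{ell}), since $|k^2+z^2|\ge|k^2-\omega^2|$. The result is
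\[ \cM(i\omega,0)=1-\frac13\int d^3k\,\frac{|\hat\rho(k)|^2}{\omega^2-k^2}. \]
Hence $u=0$ is stable exactly when $(NR)$ holds. \epf

We conclude with the assertions of Remark \ref{rem}(i). The Wiener condition obviously implies $(NR)$. Next, $\lambda$ is the marginal of the radial function $\rho*\rho$, so that $-\lambda'(\zeta)=2\pi\zeta\,(\rho*\rho)(\zeta n)$. This gives $|\ell(i\omega)|\le4\pi R_\rho^2|\rho|^2_{L^2}$, and $(NR)$ follows if $R_\rho^2|\rho|_{L^2}^2<3/2$.

The multiple $\alpha\rho$ is resonant only if $\alpha^2\ell(i\omega)=-6\pi$ at a real zero $\omega$ of $\tilde\mu$. Since $\ell(i\omega)\to0$ as $\omega\to\infty$, a bounded range of $\alpha$ involves only finitely many such zeros. Each of them accounts for at most two values of $\alpha$.

Finally, take a real radial $\varphi\in C_0^\infty(\R^3)$ with $\int\varphi\ne0$, and define $\omega>0$ by $\omega^2|\varphi|^2_{L^2}=3+|\nabla\varphi|^2_{L^2}$. Then $\rho=(\Delta+\omega^2)\varphi$ satisfies $(C)$ and violates $(NR)$.

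\end{document}
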